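\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A WENO-$2r$ algorithm with the best possible accuracy\\ close to singularities of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Mathematics Subject Classification:} 41A05, 41A15, 41A25, 65D05.

\begin{abstract}
The progressive WENO-$2r$ algorithm of Amat, Ruiz, Shu and Y\'a\~nez interpolates from $2r$ point values with order $r+l$ when a jump or a kink lies $l\ge1$ cells away from the central cell. We determine the best order that any algorithm can obtain from these values when the first discontinuous derivative is the $k$th, for all $r$, $k$ and $l$ and on every quasi-uniform grid. It is $\max\{r+l,\,r-1+\lceil k/2\rceil\}$, except for a jump in the central cell and for certain singularities in an outermost cell, where we also find the exact order. A single algorithm with explicit weights attains all these orders. It needs neither $k$ nor $l$, it is not affected by critical points, and its error bounds are uniform in the position of the singularity. Its only parameter is a bound for the derivatives of the smooth pieces, and we prove that such a parameter cannot be avoided without a loss.
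\end{abstract}

\section{Introduction: Classical WENO algorithm}\label{s:intro}

WENO interpolation \cite{LOC,JS,ABM} blends the Lagrange polynomials of several small stencils by means of weights that depend on the data. With $2r$ nodes it has order $2r$ at smooth zones. The order falls to $r+1$ as soon as a discontinuity enters the stencil, however many usable nodes remain. Amat, Ruiz, Shu and Y\'a\~nez \cite{ARSY} removed this defect: their algorithm has order $r+l$ when a jump or a kink lies $l\ge 1$ cells away from the central one. Mulet, Ruiz-\'Alvarez, Shu and Y\'a\~nez \cite{MRSY} extended the result to non-uniform grids, to every point of the central cell and to several variables. There are also versions for cell averages \cite{ARSYcell} and for rational interpolation \cite{AY}. The order $r+l$ is called optimal in this literature because it is the number of nodes on the good side of the singularity. Whether the remaining nodes can be put to use is a different question, and we are not aware of an earlier answer.

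In this article we find the exact order that can be obtained from $2r$ point values. If the first discontinuous derivative is the $k$th, it is
\begin{equation}\label{e:formula}
\max\Big\{\,r+l,\ r-1+\Big\lceil \frac k2\Big\rceil\Big\},
\end{equation}
with the exceptions listed in Definition \ref{d:orders}. One algorithm attains this order for all $k$ and $l$ (Theorem \ref{t:upper}), and no algorithm does better (Theorem \ref{t:lower}). Three consequences are the following.
\begin{itemize}
\item The progressive order extends to discontinuities of higher derivatives, where the algorithm of \cite{ARSY} can have order $2$.
\item The progressive order is not always the best one. It can be exceeded precisely when $k\ge 2l+3$. For $2l+3\le k\le 2r-3$ the order \eqref{e:formula} is larger than both $r+l$ and the order $k$ of linear interpolation.
\item For a kink in an outermost cell, no algorithm has the progressive order $2r-1$ uniformly in the position of the kink. The uniform order is $2r-2$.
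\end{itemize}

Let us fix the notation. Let $r\ge2$, $N=2r$, $0<\sigma\le1$ and $0<h\le 1/N$. The stencil is
\[
x_1<\dots<x_N,\qquad \sigma h\le x_{j+1}-x_j\le h .
\]
We put $I=[x_1,x_N]$, we approximate on the central cell $I_0=[x_r,x_{r+1}]$, and $x^*$ is the midpoint of $I_0$. The positive constants $C,c,C_0,C_1,\dots$, and those implied by $O(\cdot)$, depend only on $r$ and $\sigma$ unless we say otherwise. The norm $\|\cdot\|$ is that of $L^\infty(I)$, $\Pi_\nu$ is the space of polynomials of degree at most $\nu$, and
\[
\pi_{a,b}(x)=\prod_{j=a}^b(x-x_j).
\]
If $p_j^r\in\Pi_r$ interpolates $f$ at $x_{j+1},\dots,x_{j+r+1}$, the classical WENO approximation is
\begin{equation}\label{e:weno}
\sum_{j=0}^{r-1}\omega_j\,p_j^r(x),\qquad \omega_j\ge0,\quad \sum_{j=0}^{r-1}\omega_j=1 .
\end{equation}
Here $\omega_j$ is proportional to $\bar C_j/(\epsilon+\tilde I_j)^t$, the $\bar C_j$ are the weights that reproduce the interpolant on all $N$ nodes, and $\tilde I_j$ is a smoothness indicator of $p_j^r$.

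Section \ref{s:review} reviews the previous results and introduces the classes of functions. The new weights are given in Section \ref{s:weights}, and their smoothness indicators are studied in Section \ref{s:ind}. We prove the error bounds in Section \ref{s:acc} and their optimality in Section \ref{s:opt}.

\section{Review of previous results: Jumps and kinks}\label{s:review}

The algorithm of \cite{ARSY} works at $x^*$ on a uniform grid. It writes the $\bar C_j$ as sums of products of Aitken--Neville coefficients, and replaces each pair of coefficients by a pair of WENO weights. All of these weights are built from the indicators
\[
\tilde I_j=\sum_{\nu=2}^r h^{2\nu-1}\int_{I_0}\big((p_j^r)^{(\nu)}(x)\big)^2dx .
\]
The main result, \cite[Theorem 5.5 of the arXiv version]{ARSY}, gives the error $O(h^{2r})$ for smooth $f$, and $O(h^{r+l})$ for a discontinuity of $f$ or $f'$ in $[x_{r+l},x_{r+l+1}]$, with constants that depend on $f$. The proof uses that $\epsilon+\tilde I_j$ has size $h^4$ on smooth stencils and is much larger on every other stencil. Similarly, the theorem in \cite[Section 2]{MRSY} assumes that the indicator of a stencil crossed by the discontinuity does not tend to zero. These properties fail for a kink very close to the last node of a stencil. They also fail for every weaker singularity.

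\begin{example}\label{ex:second}
Let $r\ge3$ and $f(x)=x^2+(x-\xi)_+^2$, with $\xi$ the midpoint of the last cell of a uniform stencil. Then $p_j^r(x)=x^2$ for $j\le r-2$, and $p_{r-1}^r(x)=x^2+h^2L(x)/4$, where $L$ is the Lagrange basis polynomial of $x_N$. Each $\tilde I_j$ is a positive constant times $h^4$. Hence, for fixed $t$ and any $\epsilon\ge0$, all the weights of \cite{ARSY} are bounded away from zero, and the error at $x^*$ has exact order $2$. The algorithm below has order $2r-1$ for this function.
\end{example}

Two other lines of work are related to ours. The loss of order at critical points of smooth functions has been cured in \cite{ABBM,BBMZ}. Subcell resolution, introduced by Harten \cite{H}, locates a singularity inside its cell. It is analysed for kinks in \cite{ACDD,PT}, and Lipman and Levin \cite{LL} treat jumps of several derivatives by fitting truncated powers with an unknown knot; see also \cite{PW}. These methods reach a prescribed order by using as many nodes as that order requires. In our problem the stencil is fixed.

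\begin{definition}\label{d:type}
A function $f\in W^{N,\infty}(I)$ is \emph{smooth with bound $M$} if $\|f^{(j)}\|\le M$ for $0\le j\le N$.

Let $0\le k\le N-1$, $0\le l\le r-1$ and $n=r+l$. A function $f$ is \emph{of type $(k,l)$ with bound $M$} if, possibly after reversing the orientation of the axis, there are $\xi\in[x_n,x_{n+1}]$ and functions $f_-,f_+$, smooth with bound $M$, such that
\begin{enumerate}
\item $f=f_-$ to the left of $\xi$ and at $x_n$, $f=f_+$ to the right of $\xi$ and at $x_{n+1}$, and $f(\xi)$ is one of the values $f_\pm(\xi)$;
\item $u=f_+-f_-$ satisfies $u^{(j)}(\xi)=0$ for $j<k$, and $J:=|u^{(k)}(\xi)|>0$.
\end{enumerate}
We denote by $d$ the distance from $\xi$ to the nearest node.
\end{definition}

Thus $k=0$ is a jump, $k=1$ is a kink, and $l=0$ means that $\xi\in I_0$. If no derivative of order less than $N$ jumps, then $f$ is smooth. No derivative of $f_\pm$ is required to be nonzero.

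\begin{definition}\label{d:orders}
Let $s_k=r-1+\lceil k/2\rceil$. We define
\[
\rho(k,l)=\begin{cases}0,&(k,l)=(0,0),\\ N-2,&(k,l)=(N-2,r-1),\\ \max\{r+l,s_k\},&\text{otherwise,}\end{cases}
\qquad
\bar\rho(k,l)=\begin{cases}N-2,& l=r-1,\ 1\le k\le N-3,\\ \rho(k,l),&\text{otherwise.}\end{cases}
\]
\end{definition}

We will prove that $\rho$ is the exact order when $\xi$ is not extremely close to a node, and that $\bar\rho$ is the exact order uniformly in $\xi$. Table \ref{tab} shows the case $r=4$. We will often use that
\begin{equation}\label{e:s}
\max\{r,k+1\}\le s_k\le N-2\qquad\text{for }1\le k\le N-3 .
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccccc}
$k$&0&1&2&3&4&5&6&7\\\hline
$l=0$&0&4&4&5&5&6&6&7\\
$l=1$&5&5&5&5&5&6&6&7\\
$l=2$&6&6&6&6&6&6&6&7\\
$l=3$&7&7 (6)&7 (6)&7 (6)&7 (6)&7 (6)&6&7
\end{tabular}
\caption{The orders $\rho(k,l)$ for eight nodes, with $\bar\rho(k,l)$ in parentheses where it differs.}\label{tab}
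\end{table}

\section{Explicit expressions for the new weights}\label{s:weights}

The algorithm combines two kinds of candidates. The \emph{Lagrange candidates} are the polynomials $P_m^-$ and $P_m^+$ in $\Pi_{m-1}$ that interpolate $f$ at the first $m$ and at the last $m$ nodes, respectively. We write $P_N=P_N^\pm$.

The \emph{subcell candidates} use the truncated power model of \cite{LL}. For $1\le k\le N-3$, let $\mathcal V_k$ be the set of functions
\begin{equation}\label{e:V}
v(x)=\sum_{j=0}^{N-1}b_j(x-x_r)^j+\sum_{j=k}^{N-1}a_j(x-\eta)_+^j,\qquad \eta\in[x_{N-s_k},x_{s_k+1}].
\end{equation}
We let $v_k$ be an element of $\mathcal V_k$ that interpolates $f$ at all the nodes and minimizes $\sum b_j^2+\sum a_j^2$. For fixed $\eta$ the interpolation conditions form a linear system whose matrix $B(\eta)$ has full row rank, since it contains a Vandermonde block. If $y$ is the vector of data, the minimum for this $\eta$ is $y^T(B(\eta)B(\eta)^T)^{-1}y$. This is a continuous function of $\eta$, rational on each cell. So $v_k$ exists, and computing it is a minimization in one variable. Any minimizer may be used.

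The smoothness indicators are read from one table of divided differences:
\[
\beta_m^-=\max_{1\le a<b\le m}|f[x_a,\dots,x_b]|,\quad
\beta_m^+=\max_{N-m<a<b\le N}|f[x_a,\dots,x_b]|,\quad
\gamma_\kappa=\max_{1\le b-a\le\kappa}|f[x_a,\dots,x_b]| .
\]
Here $2\le m\le N$ and $1\le\kappa\le N-1$. We set $\beta_1^\pm=\gamma_0=0$ and $\beta^\pm_{N+1}=\gamma_N=\infty$. For a threshold $\lambda>0$ let
\[
n^\pm(\lambda)=\max\{m:\beta_m^\pm\le\lambda\},\qquad \kappa(\lambda)=\max\{j:\gamma_j\le\lambda\}.
\]
The numbers $n^\pm$ count the nodes that look smooth from each end, and $\kappa$ estimates $k$. To each triple we assign the candidate
\begin{equation}\label{e:rule}
S_{i,j,\kappa}=\begin{cases}
v_\kappa,&\text{if }1\le\kappa\le N-3\text{ and }\max\{i,j\}\le s_\kappa,\\
P_i^-,&\text{otherwise, if }i>j,\\
P_j^+,&\text{otherwise, if }i<j,\\
\frac12(P_i^-+P_i^+),&\text{otherwise, if }i=j .
\end{cases}
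\end{equation}
Discarding stencils by a cut-off is familiar from targeted ENO schemes \cite{FHA}, and keeping the richest model that passes a test is Lepski's principle \cite{Le}. We average over the threshold in order to get continuous weights.

\begin{definition}\label{d:alg}
For a parameter $K>0$, the new approximation at $x\in I_0$ is
\begin{equation}\label{e:alg}
\mathcal I_K(x;f)=\frac1K\int_K^{2K}S_{n^-(\lambda),n^+(\lambda),\kappa(\lambda)}(x)\,d\lambda=\sum_{i,j,\kappa}\omega_{i,j,\kappa}\,S_{i,j,\kappa}(x),
\end{equation}
where, with $\phi(\beta)=\min\{1,(2-\beta/K)_+\}$,
\[
\omega_{i,j,\kappa}=\Big(\phi\big(\max\{\beta_i^-,\beta_j^+,\gamma_\kappa\}\big)-\phi\big(\min\{\beta_{i+1}^-,\beta_{j+1}^+,\gamma_{\kappa+1}\}\big)\Big)_+ .
\]
\end{definition}

The two expressions in \eqref{e:alg} agree because $\phi(\beta)$ is the fraction of thresholds $\lambda\in[K,2K]$ with $\lambda\ge\beta$. The weights are nonnegative, have sum one and are Lipschitz functions of the data. At most $3N$ of them are nonzero.

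\begin{remark}\label{r:weno}
A block $x_a,\dots,x_b$ of at least $r+1$ nodes covers $I_0$, so its Aitken--Neville coefficients $(x_b-x)/(x_b-x_a)$ and $(x-x_a)/(x_b-x_a)$ are nonnegative for $x\in I_0$. By induction, $P_m^\pm(x)$ is a convex combination of the $p_j^r(x)$ whenever $m\ge r+1$. If only such candidates receive weight, then \eqref{e:alg} has the WENO form \eqref{e:weno} and costs $O(r^2)$ operations.
\end{remark}

\section{Smoothness indicators of high order}\label{s:ind}

We recall two standard facts. Let $g\in W^{j,\infty}(I)$ with $j\ge1$, and let $P$ be its Lagrange interpolant at $j$ or more consecutive nodes. Then
\begin{equation}\label{e:lag}
|g[x_a,\dots,x_{a+j}]|\le\frac{\|g^{(j)}\|}{j!},\qquad \|g-P\|\le Ch^j\|g^{(j)}\| .
\end{equation}
The second bound follows from Taylor's formula, because the Lebesgue constants on $I$ are bounded.

In this section $f$ is of type $(k,l)$ with bound $M\le K$, oriented as in Definition \ref{d:type}, and $n=r+l$. Our hypothesis on the grid size is
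\begin{equation}\label{e:H}
J\ge C_0Kh,\tag{H}
\end{equation}
where $C_0$ is a sufficiently large constant. This is the analogue of the critical scale of \cite{ACDD}. If $C_0\ge4N$, then \eqref{e:H} and Taylor's formula give
\begin{equation}\label{e:u}
\frac{J}{2\,k!}|x-\xi|^k\le|u(x)|\le\frac{3J}{2\,k!}|x-\xi|^k,\qquad x\in I .
\end{equation}

\begin{lemma}\label{l:detect}
Let $1\le k\le N-2$ and assume \eqref{e:H}. If $a\le n-1$, $b\ge n+2$ and $b-a\ge k+1$, then the block $x_a,\dots,x_b$ contains $k+2$ consecutive nodes on which the divided difference of $f$ has modulus greater than $2K$.
\end{lemma}

\begin{proof}
One of the intervals $[x_{n-1},x_{n+1}]$ and $[x_n,x_{n+2}]$ contains $\xi$ at distance at least $\sigma h/2$ from its endpoints. Enlarge its three nodes, within the block, to $k+2$ consecutive nodes. Write
\[
f(x)=g(x)+\frac{u^{(k)}(\xi)}{k!}(x-\xi)_+^k ,
\]
so that $g\in W^{k+1,\infty}(I)$ and $\|g^{(k+1)}\|\le M$. The divided difference of $(x-\xi)_+^k$ on the chosen nodes is the value at $\xi$ of a B-spline. It is positive, continuous in $\xi$ and the nodes, invariant under translations and homogeneous of degree $-1$. By compactness it is at least $c/h$. By \eqref{e:lag}, the divided difference of $f$ has modulus at least $cJ/(k!\,h)-M$. This exceeds $2K$ if $C_0$ is large.
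\end{proof}

\begin{proposition}\label{p:ind}
Let $\lambda\in[K,2K]$, and write $n^\pm=n^\pm(\lambda)$ and $\kappa=\kappa(\lambda)$.
\begin{enumerate}
\item We have $n^-\ge n$, $n^+\ge N-n$, $\kappa\ge k$ and $n^\pm\ge k+1$.
\item If $k=0$ and \eqref{e:H} holds, then $\kappa=0$, $n^-=n$ and $n^+=N-n$.
\item If $1\le k\le N-3$, $l\le r-2$ and \eqref{e:H} holds, then $\kappa=k$ and
\[
n^-\le\max\{k+1,n+1\},\qquad n^+\le\max\{k+1,N-n+1\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{e:lag}, the divided differences that involve only one of the branches $f_\pm$ are bounded by $M\le\lambda$. So are all those of order at most $k$, because $f\in W^{k,\infty}(I)$. This proves the first statement.

If $k=0$, then $|f[x_n,x_{n+1}]|\ge(J-Mh)/h>2K$, which gives the second.

In the third case there are at least two nodes on each side of the singularity. Lemma \ref{l:detect}, applied to the whole stencil, gives $\gamma_{k+1}>2K$. Applied to the first $m$ nodes, it gives $\beta_m^->2K$ for $m\ge\max\{k+2,n+2\}$. Applied to the last $m$ nodes, it gives $\beta_m^+>2K$ for $m\ge\max\{k+2,N-n+2\}$.
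\end{proof}

\section{Analysis of the accuracy}\label{s:acc}

We first bound the error of the subcell candidates. Then we check that the rule \eqref{e:rule} always selects an accurate candidate.

\subsection{Accuracy of the subcell candidates}

We use the Schoenberg--Whitney theorem \cite{SW}, in the form with multiple knots \cite[Chapter XIII]{dB}. Let $\tau_1\le\dots\le\tau_q$ be knots, none repeated more than $\nu+1$ times. The splines of degree $\nu$ with these knots are spanned by $\Pi_\nu$ and, for each knot $\tau$ repeated $\mu$ times, by the functions $(t-\tau)_+^j$ with $\nu-\mu<j\le\nu$. The theorem says that interpolation by these splines at $y_1<\dots<y_{\nu+1+q}$ is uniquely solvable if
\begin{equation}\label{e:SW}
y_i<\tau_i<y_{i+\nu+1},\qquad 1\le i\le q .
\end{equation}
For a single knot $\tau$ of multiplicity $q\le\nu+1$, condition \eqref{e:SW} reads $y_q<\tau<y_{\nu+2}$. By removing or adding points we obtain two consequences for a finite set $Y$.
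\begin{itemize}
\item[(U)] If $Y$ has at least $\nu+1+q$ points, and at least $q$ of them lie strictly on each side of $\tau$, then only the zero spline vanishes on $Y$.
\item[(E)] If $Y$ has at most $\nu+1+q$ points, $\tau\notin Y$, and at most $\nu+1$ points lie on each side of $\tau$, then all data on $Y$ can be interpolated.
\end{itemize}
We will work in the variable $t=(x-x_r)/h$. The scaled nodes $t_j$ satisfy $t_r=0$ and $\sigma\le t_{j+1}-t_j\le1$, so they range over a compact set.

\begin{lemma}\label{l:stab}
There is a constant $C_1$ with the following property. Let $1\le k\le N-3$ and $s=s_k$, and let
\[
v=p+\sum_{j=k}^{N-1}a_j(x-\xi)_+^j,\qquad \hat v=\hat p+\sum_{j=k}^{N-1}\hat a_j(x-\eta)_+^j
\]
be elements of $\mathcal V_k$ whose coefficients in \eqref{e:V} are all bounded by $A>0$. If $v=\hat v$ at the nodes and $|a_k|\ge C_1Ah$, then $|v-\hat v|\le CAh^s$ on $I_0$.
\end{lemma}

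\begin{proof}
Put $F=v-\hat v$. Suppose first that $s=r$. This case is the usual argument for subcell resolution \cite{H,ACDD}. Both knots lie in $I_0$. Let $U=\sum a_j(x-\xi)^j$ and $\hat U=\sum\hat a_j(x-\eta)^j$. The polynomial $p-\hat p$ vanishes at the first $r$ nodes, and $p+U-\hat p-\hat U$ vanishes at the last $r$ nodes. By \eqref{e:lag}, both $p-\hat p$ and $U-\hat U$ are $O(Ah^r)$ on $I$. Since $\hat U(\eta)=0$, we get $U(\eta)=O(Ah^r)$. For large $C_1$, the value $|U(x)|$ is within a factor $2$ of $|a_k||x-\xi|^k$ on $I$. Therefore $U$ and $\hat U$ are $O(Ah^r)$ between $\xi$ and $\eta$, and $F=O(Ah^r)$ on $I$.

From now on $s\ge r+1$, so $k\ge3$. Let $\tau$ and $\hat\tau$ be the scaled knots, and put $e=\hat\tau-\tau$, $\alpha_j=a_jh^j$ and $\hat\alpha_j=\hat a_jh^j$. In the variable $t$, each term of degree $j$ in $v$ or $\hat v$ is $O(Ah^j)$ on $[t_1,t_N]$. We take $C_1\ge1$, so that $|\alpha_j|\le|\alpha_k|$ for $j\ge k$. Let $e_0\in(0,\sigma/2]$ be a constant, to be chosen in Step 3.

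\emph{Step 1: the knots are close.} We claim that $|e|<e_0$ if $C_1$ is large enough in terms of $e_0$. Dropping the terms of degree greater than $k$, we have
\[
F=w_1+O(Ah^{k+1}),\qquad w_1=p_1+\alpha_k(t-\tau)_+^k-\hat\alpha_k(t-\hat\tau)_+^k,\qquad p_1\in\Pi_k .
\]
By \eqref{e:s}, both knots lie in $[t_2,t_{N-1}]$. If $|e|\ge e_0$, the smaller one lies in $(t_1,t_{N-1})$ and the larger one in $(t_2,t_N)$. Hence the $k+3$ distinct points $t_1,\dots,t_{k+1},t_{N-1},t_N$ satisfy \eqref{e:SW} with $\nu=k$ and $q=2$. The collocation matrix is thus invertible, and it is continuous on the compact set of configurations with $|e|\ge e_0$. As $F$ vanishes at the nodes, we obtain $|\alpha_k|\le C(e_0)Ah^{k+1}$. This is impossible if $C_1>C(e_0)$.

\emph{Step 2: knots near an end.} If $\xi,\eta\ge x_s$, then $F$ is a polynomial on $[x_1,x_s]\supset I_0$. It vanishes at $s$ nodes there and its derivatives are $O(A)$, so $F=O(Ah^s)$ on $I_0$. The same holds if $\xi,\eta\le x_{N-s+1}$. In the remaining case, Step 1 gives
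\begin{equation}\label{e:range}
t_{N-s+1}-\sigma/2\le\hat\tau\le t_s+\sigma/2 .
\end{equation}

\emph{Step 3: linearization in the knot.} For $k\le j\le N-1$ we have $j\ge2$, and so
\[
(t-\tau)_+^j=(t-\hat\tau)_+^j+je\,(t-\hat\tau)_+^{j-1}+O(e^2).
\]
We drop from $F$ the terms of degree at least $s$ and insert this expansion in the others. The result is
\[
F=w+O(E),\qquad E=Ah^s+|\alpha_k|e^2,\qquad w=p_2+\sum_{j=k-1}^{s-1}c_j(t-\hat\tau)_+^j,
\]
with $p_2\in\Pi_{s-1}$ and $c_{k-1}=ke\alpha_k$.

The function $w$ is a spline of degree $\nu=s-1$ with one knot of multiplicity $q=s-k+1$. The definition of $s$ gives
\[
\nu+1+q=2s-k+1\le N,\qquad\text{that is,}\qquad q\le N-s .
\]
By \eqref{e:range}, at least $N-s$ nodes lie strictly on each side of $\hat\tau$. By (U), the collocation matrix at the $N$ nodes has full column rank. It is continuous on the compact set \eqref{e:range}, because $k-1\ge1$. Since $w=O(E)$ at the nodes, all the coefficients of $w$ are bounded by $C_2E$, where $C_2$ does not depend on $e_0$ or $C_1$. In particular,
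\[
|e\alpha_k|\le C_2Ah^s+C_2e_0\,|e\alpha_k| .
\]
We now choose $e_0=\min\{\sigma/2,1/(2C_2)\}$. Then $|e\alpha_k|\le2C_2Ah^s$. Hence $E=O(Ah^s)$, and $F=O(Ah^s)$ on $I$.
\end{proof}

\begin{proposition}\label{p:sub}
Let $f$ be of type $(k,l)$, in either orientation, with bound $M\le K$. If $1\le k\le N-3$, $r+l\le s_k$ and \eqref{e:H} holds, then $|f-v_k|\le CMh^{s_k}$ on $I_0$.
\end{proposition}

\begin{proof}
The condition $r+l\le s_k$ gives $\xi\in[x_{N-s_k},x_{s_k+1}]$. Let $j!\,a_j$ be the jump of $f^{(j)}$ at $\xi$, and put $g=f-\sum_{j=k}^{N-1}a_j(x-\xi)_+^j$. Then $g$ is smooth with bound $CM$. Let $p\in\Pi_{N-1}$ interpolate $g$ at all the nodes. By \eqref{e:lag} and Newton's formula, the coefficients of $p$ in powers of $x-x_r$ are $O(M)$, and $\|g-p\|\le CMh^N$.

Thus $v=p+\sum a_j(x-\xi)_+^j$ belongs to $\mathcal V_k$, interpolates $f$, has coefficients $O(M)$ and satisfies $\|f-v\|\le CMh^N$. By minimality, the coefficients of $v_k$ are also $O(M)$. Since $|a_k|=J/k!\ge C_0Mh/k!$, Lemma \ref{l:stab} applies to $v$ and $v_k$ with $A=CM$, provided that $C_0$ is large.
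\end{proof}

\subsection{Analysis of the accuracy for any $r$}

\begin{theorem}\label{t:upper}
There are constants $C_0$ and $C$, depending only on $r$ and $\sigma$, such that the following statements hold for all $K\ge M>0$ and all $x\in I_0$.
\begin{enumerate}
\item If $f$ is smooth with bound $M$, then $\mathcal I_K(x;f)=P_N(x)$ and $|f(x)-\mathcal I_K(x;f)|\le CMh^{2r}$.
\item If $f$ is of type $(k,l)$ with bound $M$ and $J\ge C_0Kh$, then, wherever $\xi$ lies in its cell,
\[
|f(x)-\mathcal I_K(x;f)|\le CKh^{\bar\rho(k,l)} .
\]
\item If moreover $J(d/h)^k\ge C_0Kh$, which is no further restriction when $k=0$, then
\[
|f(x)-\mathcal I_K(x;f)|\le CMh^{\rho(k,l)} .
\]
\end{enumerate}
In statements 2 and 3, if $l\ge1$ and $k\le2l$, then $\mathcal I_K(x;f)$ has the WENO form \eqref{e:weno}.
\end{theorem}

\begin{proof}
If $f$ is smooth, all the divided differences are bounded by $K$. So only $P_N$ receives weight, and \eqref{e:lag} proves statement 1.

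Let $f$ be of type $(k,l)$ and $n=r+l$. By \eqref{e:alg}, it is enough to bound the error of the candidate selected for each $\lambda\in[K,2K]$. In the last line of \eqref{e:rule} we regard both polynomials as selected. Reversing the axis exchanges $n^-$ with $n^+$ and $P_m^-$ with $P_m^+$, and it preserves $\kappa$. Proposition \ref{p:sub} covers both orientations. We may therefore orient $f$ as in Definition \ref{d:type}. Put $m=\max\{n^-,n^+\}$. Note that $f=f_-$ on $I_0$ if $l\ge1$, and that
\begin{equation}\label{e:good}
\|f_--P_n^-\|\le CMh^n .
\end{equation}

\emph{Case 1: $k\ge N-2$.} By Proposition \ref{p:ind}, $\kappa\ge N-2$ and $m\ge k+1$. A Lagrange candidate with at least $k+1$ nodes is selected. Since $f\in W^{k,\infty}(I)$, its error is $O(Mh^k)$. Here $\rho=\bar\rho=k$.

\emph{Case 2: $k=0$.} By Proposition \ref{p:ind}, $\kappa=0$, $n^-=n$ and $n^+=N-n$. If $l\ge1$, then $P_n^-$ is selected and \eqref{e:good} gives the result. If $l=0$, the selected polynomials $P_r^\pm$ are $O(M)$, and $\rho=0$.

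\emph{Case 3: $1\le k\le N-3$ and $l\le r-2$.} Here $\kappa=k$ and $\rho=\bar\rho$. If $m\le s_k$, then $n\le n^-\le s_k$ and $\rho=s_k$. The selected candidate is $v_k$, and Proposition \ref{p:sub} gives the result.

Suppose that $m>s_k$. By \eqref{e:s} and Proposition \ref{p:ind}, we have $n\le m\le n+1$. Hence $n\ge s_k\ge k+1$ and $\rho=n$. If $l\ge1$, then $n^+\le\max\{k+1,r\}\le s_k<m$, so the selected polynomial is $P_m^-$. If $l=0$, Definition \ref{d:type} holds in both orientations, and we may again assume that the polynomial under study is $P_m^-$.

If $m=n$, then $n>s_k\ge r$. So $l\ge1$ and \eqref{e:good} gives the result. If $m=n+1$, then $|f[x_1,\dots,x_{n+1}]|\le2K$, and
\[
P_{n+1}^--f_-=(P_n^--f_-)+f[x_1,\dots,x_{n+1}]\,\pi_{1,n}=O(Kh^n)\quad\text{on }I .
\]
Evaluating at $x_{n+1}$, we find $|u(x_{n+1})|\le CKh^n$. By \eqref{e:u}, $|u|\le CKh^n$ on $[\xi,x_{n+1}]$. Thus $f-f_-=O(Kh^n)$ on $I_0$, also when $l=0$, and statement 2 follows. From \eqref{e:u} we also get
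\[
Jd^k\le CKh^n\le CKh^{k+1}.
\]
The constant here does not depend on $C_0\ge4N$. For large $C_0$, the hypothesis of statement 3 therefore excludes $m=n+1$.

\emph{Case 4: $1\le k\le N-3$ and $l=r-1$.} Now $n^-\ge N-1$. By \eqref{e:s} no subcell candidate is selected, whatever the value of $\kappa$. The possible choices are $P_{N-1}^-$, $P_{N-1}^+$ and $P_N$. The first has error $O(Mh^{N-1})$ by \eqref{e:good}. If $P_{N-1}^+$ is selected, then $|f[x_2,\dots,x_N]|\le2K$ and
\[
P_{N-1}^+-P_{N-1}^-=\big(f[x_2,\dots,x_N]-f[x_1,\dots,x_{N-1}]\big)\,\pi_{2,N-1}=O(Kh^{N-2}).
\]
If $P_N$ is selected, then $P_N-P_{N-1}^-=f[x_1,\dots,x_N]\,\pi_{1,N-1}=O(Kh^{N-1})$. In both situations the selected polynomial is $f_-+O(Kh^{N-2})$ on $I$, which proves statement 2. It also takes the value $f_+(x_N)$ at $x_N$, so \eqref{e:u} gives $Jd^k\le CKh^{N-2}\le CKh^{k+1}$. For large $C_0$, the hypothesis of statement 3 leaves only $P_{N-1}^-$.

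Finally, let $l\ge1$ and $k\le2l$. Then $m\ge r+l\ge r+1$ and $r+l>s_k$, so no subcell candidate is selected in any of the four cases. Remark \ref{r:weno} completes the proof.
\end{proof}

If no bound for $f$ is available, it suffices to let $K$ grow slowly.

\begin{corollary}\label{c:free}
Let $f$ be piecewise $C^{2r}$ on a compact interval, with finitely many pieces, each of class $C^{2r}$ up to its endpoints. Suppose that $f$ equals a one-sided limit at each breakpoint. Take $K=\log(1/h)$. Then there are $C_f$ and $h_f>0$ such that, for $h\le h_f$ and every stencil in the interval, the error of $\mathcal I_K$ on $I_0$ is at most
\[
\begin{cases}
C_f\,h^{2r},&\text{if $f$ is smooth on the stencil,}\\
C_f\,h^{\rho(k,l)},&\text{if $f$ is of type $(k,l)$, and $k=0$ or $d\ge h^{1+1/(2r)}$,}\\
C_f\,h^{\bar\rho(k,l)}\log(1/h),&\text{if $f$ is of type $(k,l)$, for any position of $\xi$.}
\end{cases}
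\]
\end{corollary}

\begin{proof}
For small $h$ each stencil contains at most one breakpoint. Extending the pieces by their Taylor polynomials, we see that $f$ is smooth or of some type $(k,l)$ on each stencil. The bound $M$ is independent of the stencil, and $J$ takes finitely many positive values. For small $h$ we have $M\le K$ and $Jh^{(N-1)/N}\ge C_0h\log(1/h)$. If $d\ge h^{1+1/N}$, then $(d/h)^k\ge h^{(N-1)/N}$. Now apply Theorem \ref{t:upper}.
\end{proof}

For $k\in\{0,1\}$ and $l\ge1$ we have $\rho(k,l)=r+l$. So in the situation of \cite{ARSY} the new algorithm is of WENO form and has the progressive order, with no condition on critical points.

\section{Optimality of the orders}\label{s:opt}

Let $\mathcal F$ be the class of smooth functions with bound $1$. Let $\mathcal F_{k,l}$ be the class of functions of type $(k,l)$ with bound $1$ and $J\ge1/2$, and let $\mathcal F_{k,l}^\theta$ be the subclass with $d\ge\theta h$. For a class $\mathcal G$ put
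\[
\mathcal E(\mathcal G)=\inf_{Q:\mathbb R^N\to\mathbb R}\ \sup_{f\in\mathcal G}\big|f(x^*)-Q\big(f(x_1),\dots,f(x_N)\big)\big| .
\]
The map $Q$ is arbitrary, and it may depend on the stencil and on the class. As usual in optimal recovery \cite{MR}, we use that $\mathcal E(\mathcal G)\ge\frac12|f(x^*)-\tilde f(x^*)|$ whenever $f,\tilde f\in\mathcal G$ agree at the nodes.

\begin{theorem}\label{t:lower}
There are $c,\theta>0$, depending only on $r$ and $\sigma$, such that for every stencil and all $k$ and $l$,
\[
\mathcal E(\mathcal F)\ge ch^{2r},\qquad \mathcal E(\mathcal F_{k,l}^\theta)\ge ch^{\rho(k,l)},\qquad \mathcal E(\mathcal F_{k,l})\ge ch^{\bar\rho(k,l)} .
\]
Consequently, for small $h$, the algorithm $\mathcal I_1$ is optimal up to a constant factor on all these classes simultaneously.
\end{theorem}

\begin{proof}
The last assertion follows from the lower bounds and Theorem \ref{t:upper} with $K=M=1$. Below, $\varepsilon>0$ is a small constant and $n=r+l$. Since $|I|\le1$, the derivatives of $\pi_{a,b}$ are $O(1)$ on $I$. Also $|\pi_{a,b}(x^*)|\ge(\sigma h/2)^{b-a+1}$.

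\emph{Smooth functions and jumps.} For $\mathcal F$ take $0$ and $\varepsilon\pi_{1,N}$. For $k=l=0$ take the two steps from $0$ to $3/4$ located at the midpoints of the two halves of $I_0$. For $k=0$ and $l\ge1$, let $\xi$ be the midpoint of $[x_n,x_{n+1}]$, let $f_+=3/4$, and let $f_-$ be either $0$ or $\varepsilon\pi_{1,n}$.

\emph{The exponent $\nu=\max\{n,s_k\}$ for $k\ge1$.} Note that $k\le\nu\le N-1$. In the variable $t$, let $t^*$ correspond to $x^*$ and put $\tau=t_n+\frac34(t_{n+1}-t_n)$. The $N+1$ points of $Y=\{t_1,\dots,t_N,t^*\}$ are at distance at least $\sigma/4$ from $\tau$, and $n+1$ of them lie to its left. For $|e|\le\sigma/8$ define
\[
\psi_e(t)=\frac{(t-\tau)_+^k-(t-\tau-e)_+^k}{ke}\quad(e\ne0),\qquad \psi_0(t)=(t-\tau)_+^{k-1}.
\]
The values of $\psi_e$ on $Y$ depend continuously on $e$ and on the nodes. We look for
\[
w_e=p_e+\sum_{j=k}^{\nu}\alpha_j(e)(t-\tau)_+^j+b(e)\psi_e,\qquad p_e\in\Pi_\nu,
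\]
with $w_e(t_j)=0$ for all $j$ and $w_e(t^*)=1$.

For $e=0$ this is interpolation by splines of degree $\nu$ with one knot of multiplicity $q=\nu-k+2\le\nu+1$. We have $\nu+1+q\ge 2s_k-k+3\ge N+1$, and at most $n+1\le\nu+1$ points of $Y$ lie on each side of $\tau$. By (E), the linear system has full row rank. By compactness, there is a constant $e_1\in(0,\sigma/8]$ such that it has full row rank for $|e|\le e_1$, and its solution of least norm is continuous in $e$ and bounded by $C$.

Let $a=3/(4\,k!)$. For small $\varepsilon$, the continuous map $e\mapsto\varepsilon h^{\nu-k}b(e)/(ka)$ sends $[-e_1,e_1]$ into itself, so it has a fixed point $e$. For this $e$ set
\[
f=ah^k(t-\tau)_+^k+\varepsilon h^\nu\sum_{j=k}^\nu\alpha_j(e)(t-\tau)_+^j,\qquad
\tilde f=ah^k(t-\tau-e)_+^k-\varepsilon h^\nu p_e .
\]
The fixed point equation gives $f-\tilde f=\varepsilon h^\nu w_e$. So the two functions agree at the nodes and differ by $\varepsilon h^\nu$ at $x^*$.

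As functions of $x$, their first terms have the form $a(x-\xi)_+^k$, with bound $3/4$ and $J=3/4$. The other terms have piecewise derivatives of all orders bounded by $C\varepsilon$, because their degree is at most $\nu$. For small $\varepsilon$, both functions belong to $\mathcal F_{k,l}^{\sigma/8}$. This proves the theorem for $k\ge1$, except for the bounds with exponent $N-2$ when $l=r-1$.

\emph{The exponent $N-2$ for $l=r-1$ and $1\le k\le N-2$.} The polynomial $\pi=\pi_{2,N-1}$ has even degree, and its values at $x_1$ and $x_N$ lie between $ch^{N-2}$ and $Ch^{N-2}$. Define $\xi<x_N$ and $\tilde\xi>x_1$ by
\[
a(x_N-\xi)^k=\varepsilon\pi(x_N),\qquad a(\tilde\xi-x_1)^k=\varepsilon\pi(x_1).
\]
Since $k\le N-2$, both distances are at most $\sigma h/2$ for small $\varepsilon$. The functions
\[
f=a(x-\xi)_+^k,\qquad \tilde f=\varepsilon\pi-a(\tilde\xi-x)_+^k
\]
belong to $\mathcal F_{k,r-1}$, with opposite orientations. Both vanish at $x_1,\dots,x_{N-1}$, and both equal $\varepsilon\pi(x_N)$ at $x_N$. At $x^*$ they differ by $\varepsilon|\pi(x^*)|\ge ch^{N-2}$. If $k=N-2$, the two distances are at least a constant times $h$, so the functions belong to $\mathcal F^\theta_{k,r-1}$ for a suitable $\theta\le\sigma/8$.
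\end{proof}

We end by showing that the two hypotheses of Theorem \ref{t:upper} cannot be dropped. For \eqref{e:H} this is an example from \cite{ACDD}. Consider the functions equal to $\pi_{r,r+1}$ to the right of $x_r$, or to the right of $x_{r+1}$, and to zero elsewhere. Both are of type $(1,1)$ with bound $2$ and $\sigma h\le J\le h$. They agree at the nodes and differ by at least $ch^2$ at $x^*$.

The next result concerns the hypothesis $K\ge M$. It shows that the logarithm in Corollary \ref{c:free}, which could be replaced by any factor tending to infinity more slowly, cannot be replaced by a constant depending only on $M$ and $J$.

\begin{proposition}\label{p:K}
Let $r\ge3$. There is no algorithm, chosen independently of $M$, with the following property: for every $M\ge1$ there is $C(M)$ such that, for all sufficiently small $h$, its error at $x^*$ is at most $C(M)h^{\bar\rho(1,l)}$ for all $f$ of type $(1,l)$, $l\in\{0,1\}$, with bound $M$ and $J\ge1/2$.
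\end{proposition}

\begin{proof}
Here $\bar\rho(1,l)=r+l$. Fix $A\ge1$ and put $\tilde\xi=x_{r+1}-A\pi_{1,r}(x_{r+1})$. For small $h$ this point lies in $(x^*,x_{r+1})$. Let
\[
\tilde f(x)=(x-\tilde\xi)_+,\qquad f(x)=\begin{cases}A\pi_{1,r}(x),&x\le x_{r+1},\\ x-\tilde\xi,&x\ge x_{r+1}.\end{cases}
\]
Then $\tilde f$ is of type $(1,0)$ with bound $1$ and $J=1$. The function $f$ is continuous, and for small $h$ it is of type $(1,1)$ with a bound $M_A$ independent of $h$ and $J\ge1/2$. The two functions agree at the nodes, and they differ by at least $cAh^r$ at $x^*$. The stated property would give $cA\le C(1)+C(M_A)h$. Letting first $h\to0$ and then $A\to\infty$, we reach a contradiction.
\end{proof}

\begin{remark}
A reference scale such as $K$ is needed even for jumps. Suppose that $Q$ is positively homogeneous in the $N$ data and has error $O(h^N)$ on $\mathcal F$. The data of $\varepsilon\pi_{1,N-1}\in\mathcal F$ are a positive multiple of $(0,\dots,0,1)$. Hence
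\[
Q(0,\dots,0,1)=\frac{\pi_{1,N-1}(x^*)}{\pi_{1,N-1}(x_N)}+O(h),
\]
which does not tend to zero. So $Q$ does not converge for a unit step in the last cell.
\end{remark}

\section{Conclusions}

We have determined the worst-case order of accuracy that $2r$ point values allow close to an isolated singularity, for every order of the singularity, every cell of the stencil and every quasi-uniform grid. One algorithm attains all these orders. In the setting of \cite{ARSY} it is a WENO algorithm with the progressive order, and that order is now known to be the best possible. For discontinuities of higher derivatives it keeps the progressive order, with the single exception $(k,l)=(2r-2,r-1)$ where no algorithm can, and it exceeds that order when $k\ge2l+3$. The results are theoretical and assume exact data and exact arithmetic. We report no numerical experiments, and we have not studied the conditioning of the minimization that defines the subcell candidates.

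\footnotesize
\begin{thebibliography}{99}

\bibitem{LOC} X.-D. Liu, S. Osher, T. Chan, Weighted essentially non-oscillatory schemes, \emph{J. Comput. Phys.} 115 (1994), 200--212.

\bibitem{JS} G.-S. Jiang, C.-W. Shu, Efficient implementation of weighted ENO schemes, \emph{J. Comput. Phys.} 126 (1996), 202--228.

\bibitem{ABM} F. Ar\`andiga, A. M. Belda, P. Mulet, Point-value WENO multiresolution applications to stable image compression, \emph{J. Sci. Comput.} 43 (2010), 158--182.

\bibitem{ARSY} S. Amat, J. Ruiz, C.-W. Shu, D. F. Y\'a\~nez, A new WENO-$2r$ algorithm with progressive order of accuracy close to discontinuities, \emph{SIAM J. Numer. Anal.} 58 (2020); arXiv:2005.06747.

\bibitem{MRSY} P. Mulet, J. Ruiz-\'Alvarez, C.-W. Shu, D. F. Y\'a\~nez, A non-separable progressive multivariate WENO-$2r$ point value, arXiv:2404.16694.

\bibitem{ARSYcell} S. Amat, J. Ruiz, C.-W. Shu, D. F. Y\'a\~nez, Cell-average WENO with progressive order of accuracy close to discontinuities with applications to signal processing, arXiv:2009.09476.

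\bibitem{AY} F. Ar\`andiga, D. F. Y\'a\~nez, General adaptive rational interpolation with maximum order close to discontinuities, arXiv:2010.00867.

\bibitem{ABBM} F. Ar\`andiga, A. Baeza, A. M. Belda, P. Mulet, Analysis of WENO schemes for full and global accuracy, \emph{SIAM J. Numer. Anal.} 49 (2011), 893--915.

\bibitem{BBMZ} A. Baeza, R. B\"urger, P. Mulet, D. Zor\'io, WENO reconstructions of unconditionally optimal high order, \emph{SIAM J. Numer. Anal.} 57 (2019), 2760--2784.

\bibitem{H} A. Harten, ENO schemes with subcell resolution, \emph{J. Comput. Phys.} 83 (1989), 148--184.

\bibitem{ACDD} F. Ar\`andiga, A. Cohen, R. Donat, N. Dyn, Interpolation and approximation of piecewise smooth functions, \emph{SIAM J. Numer. Anal.} 43 (2005), 41--57.

\bibitem{PT} J. A. Padilla, J. C. Trillo, Interpolation and approximation of piecewise smooth functions with corner discontinuities on sigma quasi-uniform grids, arXiv:2604.07534.

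\bibitem{LL} Y. Lipman, D. Levin, Approximating piecewise-smooth functions, \emph{IMA J. Numer. Anal.} 30 (2010), 1159--1183.

\bibitem{PW} L. Plaskota, G. W. Wasilkowski, Uniform approximation of piecewise $r$-smooth and globally continuous functions, \emph{SIAM J. Numer. Anal.} 47 (2009), 762--785.

\bibitem{FHA} L. Fu, X. Y. Hu, N. A. Adams, A family of high-order targeted ENO schemes for compressible-fluid simulations, \emph{J. Comput. Phys.} 305 (2016), 333--359.

\bibitem{Le} O. V. Lepski, On a problem of adaptive estimation in Gaussian white noise, \emph{Theory Probab. Appl.} 35 (1990), 454--466.

\bibitem{SW} I. J. Schoenberg, A. Whitney, On P\'olya frequency functions III, \emph{Trans. Amer. Math. Soc.} 74 (1953), 246--259.

\bibitem{dB} C. de Boor, \emph{A Practical Guide to Splines}, revised edition, Springer, 2001.

\bibitem{MR} C. A. Micchelli, T. J. Rivlin, A survey of optimal recovery, in \emph{Optimal Estimation in Approximation Theory}, Plenum, 1977, 1--54.

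\end{thebibliography}
\end{document}
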